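# Near-Optimal Load Balancing with Arbitrarily Heterogeneous Servers at Every Load

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jobs arrive in a Poisson stream and must be sent at once to one of $N$ queues whose exponential servers have different speeds. We give an explicit policy, Square-Root Dispatching (SRD), that uses the queue lengths and service rates but not the arrival rate. We prove that its mean response time is within an absolute constant factor of optimal for *every* $N$, *every* vector of service rates and *every* stable load. Our benchmark is an ideal system that preempts and migrates jobs for free. The mean number of jobs under SRD exceeds the ideal mean by at most a constant number of ideal standard deviations, so SRD is asymptotically optimal whenever the ideal system concentrates. At load $1-N^{-\alpha}$ with $\alpha<1$ and unit average rate, SRD has vanishing mean waiting time with no further assumption on the rates. No dispatcher can improve the order of this gap in general, while Join-the-Fastest-Shortest-Queue and Shortest-Expected-Delay can lose polynomial factors. The same guarantees hold for an explicit threshold policy in the slow-server problem with any number of servers.

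## 1 Introduction

A dispatcher with unequal servers must decide when a job should wait for a fast server although a slow one is idle. For identical exponential servers the question does not arise, and Join-the-Shortest-Queue (JSQ) is optimal [19]. For unequal servers the optimal policy is unknown [3, 15], and the two standard rules take opposite positions. Join-the-Fastest-Shortest-Queue (JFSQ) never makes a job wait while a server is idle. Shortest-Expected-Delay (SED) makes it wait whenever that is better for the job itself.

Each rule has been justified in particular limits. Liu and Ying [11] allowed all service rates to differ and to depend on $N$, and obtained vanishing waiting under JFSQ at load $1-N^{-\alpha}$. They require a lower bound on the slowest rate, an upper bound on the fastest rate and finite buffers. Moreover, little waiting does not imply little delay, because a job that starts at once on a very slow server still finishes late. The question behind this line of work is therefore:

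*Is there a single dispatching rule whose delay is close to optimal for all service rates and all loads?*

We show that there is. The rule fixes one list of all queue positions and gives each job the first free position. Before opening a server, it admits a number of waiting jobs equal to the square root of a classical greedy threshold. With one server of rate $\nu$ and many of rate one, JFSQ lets no job wait before using a slow server, SED lets about $\nu$ wait, and our rule lets about $\sqrt\nu$ wait.

Our bounds contain no condition on the rates. They also determine the optimal delay of every such system up to an absolute constant. In particular, a central queue, preemption, migration and knowledge of the load are together worth only a constant factor.

### Related Work

SED is heavy-traffic optimal for a fixed set of servers [7]; see [6, 12] for steady-state results in that regime. Shenker and Weinrib [14] observed that SED can be poor in large systems and studied alternatives. For finitely many server types, JFSQ is asymptotically optimal at fixed load [3, 18] and in the Halfin–Whitt regime [2]. Büke, Mukhopadhyay and Tekin [4] extended Halfin–Whitt optimality to individual rates in a fixed compact interval. In that setting their diffusion-scale result is finer than ours. We know of no earlier policy with an approximation ratio that is uniform over service rates and loads. For identical servers with a shared queue, bounds uniform in $N$ and the load were obtained by Li and Goldberg [9].

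The shared-queue version of our question is the slow-server problem. Lin and Kumar [10] proved that a threshold policy is optimal for two servers. For more servers, thresholds can depend on the states of slower servers [17], and proposed optimality proofs were found to be incomplete [5]. The case of one fast and two identical slow servers was recently settled in [16]. We give an approximation guarantee for all $N$ and do not address exact optimality.

Several ingredients are borrowed. The quantity $T_j$ below is the optimal threshold of Agrawala et al. [1] for a system without arrivals. The square-root relation between social and individual thresholds appears in Naor's single queue at critical load [13]. A pooled lower bound of the kind we use appears in [3]. Our correction for idleness is motivated by the fast averaging of idle servers under JSQ [8]. As in [11], we use stationary generator identities to bound moments above a critical server index.

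## 2 Model and Main Results

There are $N$ servers with rates $\mu_1\ge\dots\ge\mu_N>0$. Each has an infinite FIFO queue and exponential service times. Put $M_j=\mu_1+\dots+\mu_j$, with $M_0=0$ and $M_j=M_N$ for $j>N$. Jobs arrive as a Poisson process of rate $\Lambda\in(0,M_N)$ and are dispatched immediately and irrevocably.

Let $q_n$ be the number of jobs at server $n$, and let $X=\sum_nq_n$. Expectations are taken in steady state. Write $L=\mathbb E[X]$, so the mean response time is $L/\Lambda$. Let $L_{\rm opt}$ be the infimum of $L$ over dispatchers that have a steady state. These may know $\Lambda$, randomize and use the whole past, but they do not see service requirements in advance. The letters $C$ and $c$ denote positive absolute constants whose values may change.

**The ideal system.** If jobs can be preempted and moved freely, $x$ jobs can always occupy the $x$ fastest servers. The number of jobs $X^*$ is then a birth–death chain with stationary law
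$$p^*(x)\propto\prod_{i=1}^x\frac{\Lambda}{M_i}.$$
Let $L^*$ and $D^*$ be its mean and standard deviation.

**The policy.** The *slot* $(n,m)$ is the $m$th position at server $n$. It is occupied when $q_n\ge m$. We call $(n,1)$ a *service slot*. For $m\ge2$ we call $(n,m)$ a *waiting slot*, with expected wait $(m-1)/\mu_n$.

Sort the waiting slots by increasing expected wait, breaking ties in favor of smaller $n$, and call them $e_1,e_2,\dots$. Define the nondecreasing sequences
$$T_j=\sum_{n<j}\Big(\frac{\mu_n}{\mu_j}-1\Big)=\frac{M_j}{\mu_j}-j,\qquad b_j=\big\lfloor\sqrt{T_j}\big\rfloor .$$
Insert the service slots into the sorted list, in the order $j=1,\dots,N$, so that $(j,1)$ is preceded by exactly $b_j$ waiting slots.

> **Square-Root Dispatching (SRD).** Each arriving job takes the first free slot of this list.

The slot $(j,2)$ is preceded by at least $\sum_{n<j}\lfloor\mu_n/\mu_j\rfloor\ge T_j\ge b_j$ waiting slots. Hence the slots of each server appear in their natural order, and the rule is well defined.

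Equivalently, SRD finds the fastest idle server $j$ and the busy server $n$ with least $q_n/\mu_n$. It chooses $n$ if no server is idle or if $(n,q_n+1)$ is among $e_1,\dots,e_{b_j}$, and otherwise it chooses $j$. For identical servers, SRD is JSQ.

**Theorem 1.** *For all $N$, all service rates and all $\Lambda<M_N$,*
$$L^*\le L_{\rm opt}\le L_{\rm SRD}\le L^*+C\min\{L^*,D^*\}.$$
*In particular, $L_{\rm SRD}\le(1+C)L_{\rm opt}$. Also, $L_{\rm SRD}/L_{\rm opt}\to1$ along every sequence of systems with $D^*/L^*\to0$.*

Two integers describe the system:
$$k=\min\{j:M_j\ge\Lambda\},\qquad \sigma=\min\{s\ge1:\ s\,(M_{k+s}-\Lambda)\ge\Lambda\}.$$
The first is the number of servers needed to carry the load, called $N_2$ in [11]. The second is the scale of fluctuations above $k$. Theorem 1 rests on the following moment bound.

**Theorem 2.** *The queue-length process under SRD is positive recurrent, and for every $r\ge1$,*
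$$\mathbb E\big[((X-k)^+)^r\big]\le(Cr^2\sigma)^r .$$

The proof of Theorem 1 also shows that, up to absolute constants,
$$L_{\rm opt}\asymp k+\sigma\quad\text{if }\Lambda>\mu_1/2,\qquad L_{\rm opt}\asymp\Lambda/\mu_1\quad\text{otherwise.}$$

Now consider the scaling of [11]. Let $W$ be the waiting time and $p_{\mathcal W}$ the probability of joining a busy server.

**Corollary 1.** *Let $M_N=N$ and $\Lambda=N-N^{1-\alpha}$, where $0<\alpha<1$ and $N^\alpha\ge2$. Under SRD, for every vector of rates,*
$$\mathbb E[W]\le CN^{-(1-\alpha)/2},\qquad \frac{L_{\rm SRD}-L^*}{\Lambda}\le CN^{-(1-\alpha)/2},\qquad p_{\mathcal W}\le\mu_1\mathbb E[W].$$
*If $\mu_N\ge\epsilon$, the first two bounds may be replaced by $C\big((\epsilon N)^{-1/2}+N^{\alpha-1}\big)$. For fixed $\epsilon$ we then also have $L_{\rm SRD}/L_{\rm opt}\to1$.*

The next result shows that the error term in Theorem 1 is necessary and that the standard policies have no comparable guarantee. SED sends each job to a server minimizing $(q_n+1)/\mu_n$.

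**Theorem 3.** *Fix $\alpha\in[0,1)$ and let $\nu=\lceil N^{1+\alpha}\rceil$. Take $\mu_1=\Lambda=\nu$ and $\mu_2=\dots=\mu_N=1$, so that $1-\Lambda/M_N\asymp N^{-\alpha}$. As $N\to\infty$:*

1. *$L^*\sim\sqrt{2\nu/\pi}$ and $D^*\asymp\sqrt\nu$, while every dispatcher has $L\ge\sqrt{2\nu}-\frac12$.*
2. *Every dispatcher that uses an idle server whenever one exists, including JSQ and JFSQ, has $L\ge N/3$.*
3. *SED has $L\ge(\nu-1)/2$.*

Here $L_{\rm SRD}=O(\sqrt\nu)$. So JFSQ loses a factor of order at least $N^{(1-\alpha)/2}$, and SED a factor of order at least $N^{(1+\alpha)/2}$. These systems lie outside the assumptions of [11].

Finally, suppose that jobs wait in one shared queue and are not preempted.

**Theorem 4.** *Consider the policy that starts a waiting job on the fastest idle server $j$ whenever more than $b_j$ jobs are waiting. Theorems 1 and 2 hold for this policy, with $L_{\rm opt}$ the optimal value of the slow-server problem.*

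## 3 Theoretical Analysis

**Roadmap.** We cut the list after position $k+s$ and study the initial segment. When $s\gg\sigma$, its servers have spare capacity (Lemma 2). The difficulty is that some of this capacity may be idle even when the segment is almost full. We bound the idle capacity by the number of free slots in a shorter segment, which arrivals refill first (Lemma 3). This lets one test function cancel the idleness (Lemma 4). Summing over dyadic values of $s$ gives Theorem 2. The lemmas are proved in the appendices.

### 3.1 Prefixes of the list

A *prefix* $P$ is a finite initial segment of the list. Suppose it is nonempty and contains $J$ service slots and $t$ waiting slots. Servers $1,\dots,J$ are called *open*. Define
$$M=M_J,\qquad\Delta=M-\Lambda,\qquad u=\max\{t,\sqrt J\},\qquad\gamma=u\Delta/M .$$

A busy server *exposes* the slot that its next completion would free. Under SRD this is $(n,q_n)$. Only open servers can expose slots of $P$. Let

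- $H$ be the number of free slots in $P$;
- $I$ be the total rate of the idle open servers;
- $F$ be the total rate of all servers exposing a slot outside $P$.

For the empty prefix, set $M=H=0$.

An arrival takes a slot outside $P$ exactly when $H=0$. In steady state each slot is taken as often as it is freed. Summing over the slots outside $P$ gives
$$\mathbb E[F]=\Lambda\,\mathbb P(H=0).\tag{1}$$

**Lemma 1.** *(a) For a nonempty prefix, $\mu_J\ge M/(5u^2)$. If $J<N$, then $t^2\mu_{J+1}\le M$.*

*(b) Let $P\subsetneq\hat P$ be prefixes, with $P$ possibly empty, and let $\hat u$ be the value of $u$ for $\hat P$. The number of occupied slots in $\hat P\setminus P$ is at most $6\hat u^2F/\max\{M,\mu_1\}$.*

**Lemma 2.** *For an integer $s\ge30\sigma$, the prefix of length $k+s$ satisfies*
$$u\le2s,\qquad\gamma\ge\sqrt{s/(30\sigma)},\qquad s\le10u\gamma .$$

### 3.2 Idle capacity in a nearly full prefix

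Given a prefix $P'\subset P$, called the *core*, let $H'$ be its number of free slots. Let $R$ be the total rate of the open servers of $P$ that expose a slot outside $P'$. Set $K=720$.

**Lemma 3.** *Every prefix with $u\ge3$ has a core and a constant $a\ge0$ such that, in all states with $H\le u/(4K)$,*
$$I\le aH'+\frac{4MH}{u^2},\qquad R\ge\frac{au}{K}.$$

The same $a$ appears in both inequalities. A free core slot may represent much idle capacity, but in that case much capacity is working outside the core, so the core refills quickly.

### 3.3 A drift bound for one prefix

Set $c_0=1/(128K)$.

**Lemma 4.** *For every prefix with $\gamma\ge1/c_0$, there is a set of states $\mathcal N\supset\{H=0\}$ such that*
$$\mathbb P(\mathcal N)\le2e^{-c_0\gamma},\qquad\mathbb E[F;\mathcal N^c]\le\Delta e^{-c_0\gamma}.$$

The second estimate controls jobs that remain on slow servers after the congestion that sent them there has passed. Its factor $\Delta$, in place of $\Lambda$, is what allows an error of order $\sigma$.

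### 3.4 Proving Theorem 2

**Stability.** The chain is irreducible, since arrivals fill any prefix and departures then reach any smaller state. Let $V=\sum_nq_n^2/\mu_n$, and let $n^*$ be the server chosen by SRD. The drift of $V$ is at most
$$\Lambda(2q_{n^*}+1)/\mu_{n^*}-2X+N.$$
If no server is idle, then $q_{n^*}/\mu_{n^*}=\min_nq_n/\mu_n\le X/M_N$. Otherwise the chosen slot is among the first $N+b_N$, so $q_{n^*}\le N+b_N$. The drift is therefore at most $-2(1-\Lambda/M_N)X$ plus a constant depending on the system. Foster's criterion gives positive recurrence.

**Moments.** Put $s_0=30\sigma/c_0^2$ and $s_i=2^is_0$. Let $G_i$ count the occupied slots in positions $k+s_i+1,\dots,k+2s_i$. Then
$$(X-k)^+\le s_0+\sum_{i\ge0}G_i .$$

Fix $i$, and let $P$ be the prefix of length $k+s_i$. By Lemma 2, $\gamma\ge2^{i/2}/c_0$, and the prefix of length $k+2s_i$ has $\hat u\le4s_i$. Lemma 1(b) gives
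$$G_i\le\min\{s_i,\ 96s_i^2F/M\}.\tag{2}$$
Use the first bound on $\mathcal N$ and the second on $\mathcal N^c$. Since $\Delta/M=\gamma/u$ and $s_i\le10u\gamma$, Lemma 4 yields
$$\mathbb E[G_i]\le s_i\,(2+960\gamma^2)\,e^{-c_0\gamma}\le Cs_i\exp(-2^{i/2}/2).$$
Now $G_i^r\le s_i^{r-1}G_i$, so Minkowski's inequality gives
$$\|(X-k)^+\|_r\le s_0+Cs_0\sum_{i\ge0}2^i\exp\Big(-\frac{2^{i/2}}{2r}\Big)\le Cr^2\sigma.\qquad\blacksquare$$

### 3.5 Proving Theorem 1 and Corollary 1

**The lower bound.** Under any policy, the departure rate with $x$ jobs present is at most $M_x$. Balance across level $x$ gives
$$\Lambda\,\mathbb P(X=x)\le M_{x+1}\mathbb P(X=x+1).$$
Thus $\mathbb P(X=x)/p^*(x)$ is nondecreasing, and $L\ge L^*$.

**Estimates for the ideal system.** The balance equations give $\mathbb E[M_{X^*}]=\Lambda$ and $\operatorname{Cov}(X^*,M_{X^*})=\Lambda$. The linear interpolation of $x\mapsto M_x$ is nondecreasing and concave, so Jensen's inequality gives $L^*>k-1$. The function $\mu_1x-M_x$ is nonnegative and nondecreasing, so
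$$L^*\ge\Lambda/\mu_1,\qquad(D^*)^2\ge\Lambda/\mu_1.\tag{3}$$

The law $p^*$ is maximal at $k-1$. If $\sigma\ge2$, minimality of $\sigma$ gives $\Lambda/M_x\ge1-1/\sigma$ for $1\le x\le k+\sigma-1$. Hence
$$p^*(x)\ge(1-1/\sigma)^\sigma p^*(k-1)\ge p^*(k-1)/4\qquad(k-1\le x\le k+\sigma-1).$$
It follows that $\max_xp^*(x)\le4/\sigma$, which is also true when $\sigma=1$.

The interval $[0,2L^*]$ has probability at least $1/2$, and $[L^*-2D^*,L^*+2D^*]$ has probability at least $3/4$. Counting the integers in these intervals gives
$$\sigma\le22\big(1+\min\{L^*,D^*\}\big).\tag{4}$$

**The case $\Lambda>\mu_1/2$.** By (3), both $L^*$ and $D^*$ exceed $1/2$. Theorem 2 and (4) give
$$L_{\rm SRD}\le k+C\sigma\le L^*+C\min\{L^*,D^*\}.$$
They also give $k+\sigma\le CL^*$, which proves $L_{\rm opt}\asymp k+\sigma$.

**The case $\Lambda\le\mu_1/2$.** Here $k=\sigma=1$. Apply Lemma 1(b) and (1) with $P$ empty. The mean number of occupied slots among the first $1+s_0$ is then at most $6(1+s_0)^2\Lambda/\mu_1$. For the later blocks, (2), (1) and Lemma 4 give
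$$\mathbb E[G_i]\le192\,s_i^2\,(\Lambda/\mu_1)\exp(-2^{i/2}).$$
Summing gives $L_{\rm SRD}\le C\Lambda/\mu_1$. By (3), this is at most $C\min\{L^*,D^*\}$. Theorem 1 follows. $\blacksquare$

**Proof of Corollary 1.** Let $B$ be the number of busy servers. Throughput equals $\Lambda$, so $\Lambda\le\mathbb E[M_B]$, and concavity gives $\mathbb E[B]>k-1$. By Little's law and Theorem 2,
$$\Lambda\,\mathbb E[W]=\mathbb E[X-B]\le C\sigma,\qquad L_{\rm SRD}-L^*\le C\sigma .$$
Also $\Lambda p_{\mathcal W}=\sum_n\mu_n\mathbb P(q_n\ge2)\le\mu_1\mathbb E[X-B]$.

It remains to bound $\sigma$. Concavity gives $M_{k+s}-\Lambda\ge\min\{1,s/N\}N^{1-\alpha}$, so $\sigma\le1+N^{(1+\alpha)/2}$. If $\mu_N\ge\epsilon$, then $M_{k+s}-\Lambda\ge\min\{\epsilon s,N^{1-\alpha}\}$, so
$$\sigma\le1+\max\{\sqrt{N/\epsilon},N^\alpha\}.$$
In that case $(N-k)\epsilon\le N^{1-\alpha}$, so $\sigma=o(k)$ for fixed $\epsilon$. Dividing by $\Lambda\ge N/2$ gives the stated bounds. $\blacksquare$

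### 3.6 Proving Theorem 3

For the ideal system,
$$\frac{p^*(x)}{p^*(0)}=\prod_{i=1}^x\Big(1+\frac{\min\{i-1,N-1\}}{\nu}\Big)^{-1}.$$
Since $\sqrt\nu=o(N)$, at $x=\lfloor y\sqrt\nu\rfloor$ this ratio tends to $e^{-y^2/2}$. For large $N$ it is at most $Ce^{-cy}$. Hence $X^*/\sqrt\nu$ converges, with all moments, to the absolute value of a standard normal variable. This gives the claims about $L^*$ and $D^*$.

Fix any dispatcher, and let $p=\mathbb P(q_1=0)$. Since $\Lambda=\mu_1$, balance at server 1 gives $\mathbb P(q_1=m+1)\le\mathbb P(q_1=m)$. Every atom of $q_1$ is therefore at most $p$, and
$$\mathbb E[q_1]\ge\sum_{m\ge1}(1-mp)^+\ge\frac1{2p}-\frac12 .$$
The slow servers carry throughput $\nu p$, so on average $\nu p$ of them are busy. Thus
$$L\ge\nu p+\frac1{2p}-\frac12\ge\sqrt{2\nu}-\frac12,\tag{5}$$
which proves part 1.

For part 2, a job joins server 1 while it is busy only if $X\ge N$. Balance gives $\mathbb P(q_1\ge2)\le\mathbb P(X\ge N)$, so $\mathbb P(X\ge N)\ge1-2p$. Therefore $L\ge\max\{Np,\,N(1-2p)\}\ge N/3$.

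For part 3, SED chooses server 1 whenever $q_1\le\nu-2$. The atoms of $q_1$ at $0,\dots,\nu-1$ are then equal, so $p\le1/\nu$. The first inequality in (5) finishes the proof. $\blacksquare$

## 4 Conclusion

One list of queue positions, computed from the service rates alone, is within a constant factor of optimal at every load and for every degree of heterogeneity. It is asymptotically optimal whenever the ideal system concentrates.

The constant produced by our proof is very large, and we have not tried to optimize it. Theorem 3 shows only that the worst-case ratio between the best dispatcher and the ideal system is at least $\sqrt\pi$. The exact ratio remains open, as does the extension to nonexponential service times.

## Appendix A. Estimates for Prefixes

Let $v_i$ be the reciprocal of the expected wait of $e_i$, so that $v_1\ge v_2\ge\cdots$. Suppose an open server $n$ has $c_n$ slots in a prefix containing $t$ waiting slots. The slot $(n,c_n+1)$ lies outside the prefix, while $(n,c_n)$ lies inside. Hence
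$$\mu_n\le c_nv_{t+1},\qquad\text{and}\qquad(c_n-1)v_t\le\mu_n\ \text{ if }t\ge1.\tag{6}$$
A server with $w$ slots among $e_1,\dots,e_i$ has at least $2w$ waiting slots whose expected wait is at most $2/v_i$. Hence
$$v_{2i}\ge v_i/2.\tag{7}$$

**Proof of Lemma 1.** (a) Since $b_J\le t$, we have $T_J<(t+1)^2$. Therefore $M/\mu_J=T_J+J\le5u^2$. If $J<N$, then $b_{J+1}\ge t$, so $t^2\le T_{J+1}\le M/\mu_{J+1}$.

(b) We claim that in any nonempty prefix,
$$c_n\le5u^2\mu_n/M\qquad(n\le J).\tag{8}$$
For $c_n=1$ this follows from (a). Suppose $c_n\ge2$. Summing the first inequality of (6) over the open servers gives $M\le(t+J)v_{t+1}\le2u^2v_t$. The second inequality then gives $c_n\le2\mu_n/v_t\le4u^2\mu_n/M$.

Any server with an occupied slot in $\hat P\setminus P$ exposes a slot outside $P$. Apply (8) to $\hat P$, whose open capacity is at least $\max\{M,\mu_1\}$, and sum over these servers. $\blacksquare$

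**Proof of Lemma 2.** The definitions of $k$ and $\sigma$ give
$$\Lambda/\sigma\le M_{k+\sigma}-\Lambda\le(\sigma+1)\mu_k.$$
Thus $M_{k-1}/\mu_k<\Lambda/\mu_k\le2\sigma^2$, and so $b_k\le2\sigma$ and $k\le3\sigma^2$.

The slot $(k,1)$ has position $k+b_k\le k+s$, so $J\ge k$. Consequently $t\le s$ and $J\le k+s\le4s^2$. This proves $u\le2s$.

Next we show that
$$\Delta/M\ge1/(3\sigma).\tag{9}$$
We know that $\Lambda\le M_{k+\sigma}\,\sigma/(\sigma+1)$, which proves (9) if $J\ge\min\{N,k+\sigma\}$. Otherwise $t\ge s-\sigma\ge2\sigma$, and Lemma 1(a) gives
$$M_{k+\sigma}\le M+\sigma\mu_{J+1}\le M\Big(1+\frac1{4\sigma}\Big).$$
Then $\Delta/M\ge3/(4(\sigma+1))\ge1/(3\sigma)$. So in both cases $\gamma\ge u/(3\sigma)$.

If $t\ge s/2$, then $s\le2u$. If $t<s/2$, then $J-k>s/2$, and Lemma 1(a) gives
$$\Delta\ge(J-k)\mu_J\ge\frac{sM}{10u^2}.$$
In both cases $\max\{\gamma,1\}\ge s/(10u)$. Multiplying the two bounds gives
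$$\gamma\max\{\gamma,1\}\ge s/(30\sigma)\ge1.$$
Hence $\gamma\ge1$, and the two remaining assertions follow. $\blacksquare$

## Appendix B. Idle Capacity

**Proof of Lemma 3.** Assume throughout that $H\le u/(4K)$.

*Case 1: $u=t$.* Let $t'=\lceil t/2\rceil$. Let the core end with $e_{t'}$, and put $a=v_{t'}$.

By (6), an idle server whose service slot is in the core has rate at most $a$ times its number of core slots. All these slots are free, so such servers contribute at most $aH'$ to $I$.

Any other open server has $b_n\ge t'$. Hence $M/\mu_n\ge T_n\ge t^2/4$, that is, $\mu_n\le4M/u^2$. At most $H$ of these servers are idle. This proves the bound on $I$.

At least $t-t'-H\ge t/4$ of the slots $e_{t'+1},\dots,e_t$ are occupied. Their servers are open and expose slots outside the core. By (6), server $n$ owns at most $\mu_n/v_t$ of these slots. Using (7),
$$R\ge v_t\,t/4\ge au/8 .$$

*Case 2: $u=\sqrt J>t$.* Let $j=\lceil J/2\rceil$. Let the core end with $(j,1)$, and put $a=36M/u$. We have
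$$\mu_j\le M/j\le2M/u^2,\qquad\sqrt{T_j}\le\sqrt{T_J}<t+1\le2u.\tag{10}$$

At least $J-j-H\ge J/4$ of the servers $j+1,\dots,J$ are busy, and they expose slots outside the core. By Lemma 1(a),
$$R\ge J\mu_J/4\ge M/20=au/K.$$
The idle servers among $j+1,\dots,J$ contribute at most $2MH/u^2$ to $I$.

The core has $b_j$ waiting slots. Put $v=v_{b_j+1}$. By (6), the idle servers among $1,\dots,j$ contribute at most $vH'$ to $I$. It remains to show that $v\le a$.

Suppose $v>2\mu_j$. The slots $e_1,\dots,e_{b_j+1}$ belong to servers with $\mu_n\ge v$. Such a server owns at most $\mu_n/v\le2(\mu_n-\mu_j)/v$ of them. Therefore
$$\sqrt{T_j}<b_j+1\le2\mu_jT_j/v,$$
which gives $v\le2\mu_j\sqrt{T_j}$. Whether or not $v>2\mu_j$, (10) now gives $v\le4u\mu_j\le8M/u\le a$. $\blacksquare$

## Appendix C. The Drift Bound

**Proof of Lemma 4.** Since $u\ge\gamma\ge3$, we may take the core given by Lemma 3. Define
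$$\psi(h)=\int_0^h\min\{Kx/u,\ 1/2\}\,dx,\qquad z=\frac u{8K},\qquad Y=z-H+\psi(H').$$
As $H'\le H$, we have $Y\le z-H/2$. Thus $Y\le z$, with equality when $H=0$. Moreover, $Y>0$ implies $H<u/(4K)$.

**Step 1: drift without the boundary.** Let $A=M-I-R$ be the total rate of the servers exposing core slots. Consider the following jumps of $Y$:

| Rate | Jump |
|---|---|
| $\Lambda$ | $1+\psi((H'-1)^+)-\psi(H')$ |
| $A$ | $-1+\psi(H'+1)-\psi(H')$ |
| $R$ | $-1$ |

Arrivals fill the core first, so these are the true jumps of $Y$ with two exceptions. An arrival when $H=0$ leaves $Y$ unchanged. So does a completion that frees a slot outside $P$.

The tabulated jumps lie in $[-1,1]$ and have total rate at most $2M$. Let $d$ be their rate-weighted sum. The function $\psi'$ is $(K/u)$-Lipschitz and $\psi'(0)=0$, so
$$d\le-\Delta+I+\psi'(H')(A-\Lambda)+KM/u .$$

When $Y>0$, we have $\psi'(H')=KH'/u\le1/4$. Also $A-\Lambda\le\Delta-R$. By Lemma 3, $\psi'(H')R\ge aH'$, which cancels the main term in the bound on $I$. Using $M/u=\Delta/\gamma$, we obtain
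$$d\le-\frac34\Delta+\frac{4MH}{u^2}+\frac{KM}u\le-\frac34\Delta+\frac{2K\Delta}{\gamma}\le-\frac\Delta2\qquad\text{when }Y>0.\tag{11}$$

**Step 2: the test function.** Put $\theta=\Delta/(8M)\le1/8$ and
$$\varphi(y)=e^{\theta y^+}-1-\theta y^+ .$$
This function is convex and nondecreasing, with $\varphi'(y)=\theta(e^{\theta y^+}-1)$. Its second derivative is at most $\theta^2e^{\theta y^+}$ almost everywhere.

Let $\widetilde{\mathcal G}$ be the drift of $\varphi(Y)$ computed from the table. Taylor's theorem and (11) give, in every state,
$$\widetilde{\mathcal G}\le\varphi'(Y)d+M\theta^2e^\theta e^{\theta Y^+}\le\frac{\theta\Delta}4\big(2-e^{\theta Y^+}\big).\tag{12}$$
Here we used $M\theta e^\theta\le\Delta/4$, and $\varphi'(Y)=0$ when $Y\le0$.

**Step 3: the boundary terms.** Let $F_0\le F$ be the total rate of the open servers exposing slots outside $P$. The true drift $\mathcal G$ of $\varphi(Y)$ satisfies
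$$\widetilde{\mathcal G}=\mathcal G+\Lambda\mathbf 1_{\{H=0\}}\big(\varphi(z+1)-\varphi(z)\big)-F_0\big(\varphi(Y)-\varphi(Y-1)\big).$$
The function $\varphi(Y)$ and the transition rates are bounded, so $\mathbb E[\mathcal G]=0$. By (1) and convexity,
$$\mathbb E[\widetilde{\mathcal G}]\ge\mathbb E\big[F\big(\varphi'(z)-\varphi'(Y)\big)\big]=\theta\,\mathbb E\big[F\big(e^{\theta z}-e^{\theta Y^+}\big)\big].$$
Combining this with (12) gives
$$\mathbb E\big[F\big(e^{\theta z}-e^{\theta Y^+}\big)\big]+\frac\Delta4\,\mathbb E\big[e^{\theta Y^+}\big]\le\frac\Delta2.\tag{13}$$
Both terms on the left are nonnegative.

Take $\mathcal N=\{Y>z/2\}$, which contains $\{H=0\}$. Note that $\theta z/2=c_0\gamma\ge1$. The second term of (13) and Markov's inequality give $\mathbb P(\mathcal N)\le2e^{-c_0\gamma}$. On $\mathcal N^c$,
$$e^{\theta z}-e^{\theta Y^+}\ge e^{2c_0\gamma}-e^{c_0\gamma}\ge e^{c_0\gamma}.$$
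The first term of (13) therefore gives $\mathbb E[F;\mathcal N^c]\le\Delta e^{-c_0\gamma}$. $\blacksquare$

## Appendix D. The Slow-Server Problem

**Proof of Theorem 4.** Let $y$ be the number of waiting jobs. The policy keeps server $n$ busy whenever $y>b_n$. Only finitely many states have $y\le b_N$, and in all other states $X$ has drift $\Lambda-M_N<0$. The chain started from the empty state is therefore positive recurrent.

Use the same list as before. Declare $(n,1)$ occupied when server $n$ is busy, and declare $e_1,\dots,e_y$ occupied. An arrival then takes the first free slot. A busy server $n$ exposes $e_y$ if $y>b_n$, and exposes $(n,1)$ otherwise. In either case the exposed slot does not precede $(n,1)$, so only open servers expose slots of a prefix.

Identity (1) remains valid, and Lemmas 1(a) and 2 concern only the list. Given Lemmas 1(b) and 3, the proofs of Lemma 4, the moment bound and Theorem 1 apply unchanged. We verify these two lemmas.

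*Lemma 1(b).* A busy server with its service slot in $\hat P\setminus P$ exposes a slot outside $P$. By Lemma 1(a) for $\hat P$, there are at most $5\hat u^2F/\max\{M,\mu_1\}$ such servers.

If a waiting slot outside $P$ is occupied, then server 1 and all open servers of $P$ are busy and expose $e_y\notin P$. In that case $F\ge\max\{M,\mu_1\}$. Since $\hat P$ has at most $\hat u$ waiting slots, the bound follows.

*Lemma 3, Case 1.* Use the same core. We have $y\ge t-H\ge t'$. Every server with its service slot in the core has $b_n<t'$ and is therefore busy. The remaining open servers contribute at most $4MH/u^2$ to $I$, as before. So $a=0$ works.

*Lemma 3, Case 2.* Use the same core and $a=36M/u$. The arguments for $R$ and for servers $j+1,\dots,J$ are unchanged. Among servers $1,\dots,j$, the idle ones with $\mu_n\le2\mu_j$ contribute at most $2\mu_jH'$ to $I$.

The servers with $\mu_n>2\mu_j$ have total rate at most $2\mu_jT_j$. Suppose one of them, say $i$, is idle. Then $y\le b_i$. Also $T_j\ge2T_i$, because $\mu_i>2\mu_j$. Hence
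$$H'\ge b_j-b_i+1\ge\sqrt{T_j}-\sqrt{T_i}\ge\sqrt{T_j}/4 .$$
These servers therefore contribute at most $8\mu_j\sqrt{T_j}\,H'$. By (10), the total contribution of servers $1,\dots,j$ is at most $18u\mu_jH'\le aH'$. $\blacksquare$
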